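\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{full}{Theorem \ref{main}}
\numberwithin{equation}{section}

\begin{document}
\title[The one-arm exponent by sprinkling]{The one-arm exponent in high
dimensional percolation by sprinkling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kozma and Nachmias: in critical
percolation on $\Z^d$ with $d>6$ and two-point function of order $|x|^{2-d}$,
the origin is connected to distance $r$ with probability of order $r^{-2}$.
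Apart from this hypothesis, the only facts about percolation that we quote are
the BK and Harris inequalities. The proof needs no regularity theory for
clusters and no estimate on connections inside a box or a half-space.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

How far does the cluster of the origin reach in critical percolation on $\Z^d$?
The probability that it meets the boundary of the cube $Q_r=\{-r,\dots,r\}^d$
is expected to decay as a power of $r$, with an exponent determined by $d$
alone. Kozma and Nachmias \cite{KN} found this exponent in \emph{high
dimensions}, a term which here covers the nearest-neighbor lattice with
$d\ge 11$ and the sufficiently spread-out lattices with $d>6$. Our purpose is
to give a simpler proof of their theorem.

\begin{theorem}\label{main}
In high dimensions, $\prob_{p_c}(0\lr\partial Q_r)\approx r^{-2}$ for all
integers $r\ge1$.
\end{theorem}

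\noindent The sign $\approx$ says that the ratio of the two sides lies between
two positive constants which depend only on the lattice. The lower bound is a
second moment calculation. The upper bound has been approached in several ways.
\begin{itemize}
\item Sakai \cite{S} obtained it for $d>7$ under further assumptions, among
them the existence of the exponent.
\item The proof in \cite{KN} combines the volume tail of Barsky and Aizenman
\cite{BA} with a regularity theorem, which says that the cluster is sparse
around most of the points where it meets the boundary of a cube. Asselah,
Schapira and Sousi \cite{ASS} simplified this proof for $d\ge8$.
\item Dewan and Muirhead \cite{DM} compared $p_c$ with a slightly smaller
parameter by an entropic inequality, which gives the bound up to a logarithmic
factor. Van Engelenburg, Garban, Panis and Severo \cite{EGPS} removed this
factor for spread-out lattices, taking as input the near-critical estimates of
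Duminil-Copin and Panis \cite{DP}.
\item The simplest earlier proof we know that needs only the two-point function
is due to Panis and Schapira \cite{PS}. They partially reverse the Simon--Lieb
inequality, and make the reversal effective through regular and escapable
points and Aizenman's volume bounds \cite{A}. This bounds the expected number of
boundary points of a set that are reached from within it. They then determine
the sharp length below $p_c$ and deduce Theorem \ref{main}, along with several
results that we do not recover.
\end{itemize}
Finer asymptotics for the one-arm probability appear in \cite{BH,CCFK}.

The proof below never counts points on the boundary of a set, and so it needs no
notion of a regular point. In their place we count sprinkled edges, which are
spread through the bulk. For these, one triangle diagram controls the error.

\subsection{The two-point function}
In high dimensions one has
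\begin{equation}\label{tpt}
\prob_{p_c}(0\lr x)\approx|x|^{2-d}\qquad\text{for all }x\ne0.
\end{equation}
This is due to Hara, van der Hofstad and Slade \cite{HHS} for spread-out
lattices, and to Hara \cite{Ha} and Fitzner and van der Hofstad \cite{FH} for
the nearest-neighbor lattice. As in \cite{KN}, we prove Theorem \ref{main} in a
conditional form. A \emph{lattice} is a graph on $\Z^d$ with finite degrees
which is invariant under translation by a subgroup $\Gamma\subset\Z^d$ of finite
index.

\begin{full}[conditional version]
For every lattice in dimension $d>6$ that satisfies \eqref{tpt}, and all
integers $r\ge1$,
\[
\prob_{p_c}(0\lr\partial Q_r)\approx r^{-2}.
\]
\end{full}

\noindent The statement in \cite{KN} also assumes invariance under reflections
and coordinate permutations. We do not need this.

\subsection{Outline of the proof}
Write $\tau_p(x,y)=\prob_p(x\lr y)$, and define the susceptibility and its tail
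by
\[
\chi(p)=\max_x\sum_y\tau_p(x,y),\qquad
\chi(p,r)=\max_x\sum_{y:\,|y-x|>r}\tau_p(x,y).
\]
The main step is to show that most of $\chi(p_c-\eps)$ comes from distances of
order at most $\eps^{-1/2}$. No rate of decay is required.

\begin{theorem}\label{tight}
Let $d>6$ and assume \eqref{tpt}. The following hold for $0<\eps\le p_c$.
\begin{enumerate}
\item[(i)] $\chi(p_c-\eps)\le C_1/\eps$, for a constant $C_1$.
\item[(ii)] For every $\delta>0$ there is $\lambda$, independent of $\eps$, such
that $\chi(p_c-\eps,r)\le\delta/\eps$ whenever $r>0$ and $\eps r^2\ge\lambda$.
\end{enumerate}
\end{theorem}

\noindent Part (i) is the theorem of Aizenman and Newman \cite{AN}. Part (ii)
follows from the stronger near-critical estimates of \cite{HMS}, which rest on
Theorem \ref{main}, or from those of \cite{PS}. We prove both parts directly.

Here is the picture behind (ii). Obtain critical percolation from percolation at
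$q=p_c-\eps$ by sprinkling additional open edges. A long critical connection is
then a chain of $q$-open paths joined by sprinkled edges. Think of it as a
random walk with step distribution proportional to $\tau_q$. By the lower bound
in \eqref{tpt}, this walk should make about $\eps n^2$ steps inside $Q_n$. So if
$\eps n^2$ is large, a connection from $Q_n$ to a remote target is unlikely to
avoid all the sprinkled edges of $Q_n$. But if its first step is much longer
than $n$, then it has a good chance of avoiding them. Hence such steps are rare.

Each half of this argument is one application of Lemma \ref{reverse}, which
bounds from below the effect of sprinkling in a given region. The lemma is the
triangle argument of \cite{AN}, carried out with two edge-dependent parameters.
Reversed forms of the BK bound are also central in \cite{DP,PS}, where the
connection is cut at the boundary of a set.

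To pass from Theorem \ref{tight} to Theorem \ref{main} we use two inequalities.
The first is a recursion which shows that the subcritical arm probability
decays like a high power of $\eps r^2$. The second compares this probability
with the critical one. It is the entropic inequality, used for the same purpose
in \cite{DM,EGPS}.

\subsection{Notations}
From now on $d>6$ and \eqref{tpt} holds. In particular the lattice is connected
and $0<p_c<1$. We write $|x|$ for the $\ell^\infty$ norm and $Q_r$ for
$\{x\in\Z^d:|x|\le r\}$, also when $r$ is not an integer. The set $\partial Q_r$
consists of the vertices of $Q_r$ that have a neighbor outside it. The maximal
degree is $D$, the maximal length of an edge is $L$, and $\C(x)$ is the cluster
of $x$. Positive constants $c$ and $C$ depend only on the lattice and may change
from line to line. Numbered constants are fixed.

We abbreviate $\tau=\tau_{p_c}$, and for sets $A,B$ we write
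$\tau_p(A,B)=\sum_{x\in A,\,y\in B}\tau_p(x,y)$. Every vertex is within bounded
graph distance of $\Gamma$, so \eqref{tpt} and the Harris inequality give
\[
\tau(x,y)\approx G(x-y),\qquad\text{where }G(x)=(1+|x|)^{2-d}.
\]
Summing, we have for $r\ge1$
\begin{equation}\label{ball}
\tau(x,y+Q_r)\le Cr^2\ \text{ for all }x,y,\qquad
\tau(x,Q_r)\ge cr^2\ \text{ for }x\in Q_r.
\end{equation}
Since $d>6$, the elementary bound on convolutions of powers gives
\begin{equation}\label{triangle}
(G*G*G)(k)\le C(1+|k|)^{6-d}\longrightarrow0\qquad\text{as }|k|\to\infty.
\end{equation}

We allow the parameter to depend on the edge. Let $\alpha=(\alpha_e)$ and
$\beta=(\beta_e)$ satisfy $0\le\alpha_e\le\beta_e\le p_c$. To couple
$\prob_\alpha$ with $\prob_\beta$, replace each edge $e$ by two independent
parallel copies: an \emph{old} copy, open with probability $\alpha_e$, and a
\emph{new} copy, open with probability
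\[
\sigma_e=\frac{\beta_e-\alpha_e}{1-\alpha_e}\in
\Big[\beta_e-\alpha_e,\ \frac{\beta_e-\alpha_e}{1-p_c}\Big].
\]
Call $e$ \emph{$\alpha$-open} if its old copy is open, and \emph{$\beta$-open}
if at least one copy is open. We denote the coupling by $\prob$ and the two kinds
of connection by $\lr_\alpha$ and $\lr_\beta$.

Since $\prob$ is a product measure, the BK inequality applies to it: the
probability that several increasing events are witnessed by disjoint finite sets
of open copies is at most the product of their probabilities (see \cite{BK} or
\cite[\S2.3]{G}). For example, we have the tree-graph bound of \cite{AN} in the
form
\begin{equation}\label{tree}
\prob(x\lr_\alpha u,\ x\lr_\beta w)\le
\sum_z\tau_\alpha(x,z)\tau_\alpha(z,u)\tau_\beta(z,w).
\end{equation}
To see it, take a simple $\alpha$-open path from $x$ to $u$, and let $z$ be the
last vertex at which a simple $\beta$-open path from $x$ to $w$ meets it.

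\subsection{Organization}
In \S\ref{sec:main} we deduce Theorem \ref{main} from Theorem \ref{tight}. The
reverse sprinkling inequality is proved in \S\ref{sec:reverse}, and Theorem
\ref{tight} in \S\ref{sec:tight}.

\section{{\bf The recursion: proof of Theorem \ref{main} using Theorem
\ref{tight}}}\label{sec:main}

We begin with the lower bound, by the usual argument \cite{S,KN}.

\begin{lemma}\label{lower}
For every integer $r\ge1$ we have $\prob_{p_c}(0\lr\partial Q_r)\ge cr^{-2}$.
\end{lemma}

\begin{proof}
Let $X=|\C(0)\cap(Q_{2r}\setminus Q_r)|$ at $p_c$, so that $\E X\ge cr^2$. By
\eqref{tree} and \eqref{ball}, treating $z\in Q_{4r}$ and $z\notin Q_{4r}$
separately,
\[
\E X^2\le\sum_z\tau(0,z)\tau(z,Q_{2r})^2
\le Cr^6+Cr^{2d}\sum_{|z|>4r}|z|^{6-3d}\le Cr^6.
\]
Thus $\prob_{p_c}(0\lr\partial Q_r)\ge\prob_{p_c}(X>0)\ge(\E X)^2/\E X^2\ge cr^{-2}$.
\end{proof}

Next comes the standard upper bound on the effect of sprinkling. Sums over
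$(u,v)$ run over directed edges.

\begin{lemma}\label{sprinkle}
Let $\alpha\le\beta\le p_c$ and $Y\subset Y'\subset\Z^d$. For every $x$,
\[
\prob_\beta(x\lr Y)\le\prob_\alpha(x\lr Y')+
\sum_{(u,v):\,u\notin Y'}\frac{\beta_{uv}-\alpha_{uv}}{1-p_c}\,
\tau_\alpha(x,u)\,\prob_\beta(v\lr Y).
\]
\end{lemma}

\begin{proof}
Suppose that $x\lr_\beta Y$ but $x\nlr_\alpha Y'$. On a simple $\beta$-open path
from $x$ to $Y$, let $(u,v)$ be the first edge that is not $\alpha$-open. Then
$u\notin Y'$, and three events occur disjointly: $x\lr_\alpha u$, the new copy of
$uv$ is open, and $v\lr_\beta Y$. Apply the BK inequality.
\end{proof}

For real $r>0$ define
\[
\theta(p,r)=\max_x\prob_p\big(x\lr\Z^d\setminus(x+Q_r)\big).
\]
Then $\theta(0,r)=0$, and we set $\theta(p,r)=0$ for $p<0$ as well.

\begin{lemma}\label{recursion}
Let $C_0=D/(1-p_c)$. If $0\le q\le p<p_c$ and $L\le s<r/2$, then
\[
\theta(p,r)\le\theta(q,r-2s)+
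C_0(p-q)\big[\chi(p)\,\theta(p,r-2s)+\chi(p,s)\,\theta(p,s)\big].
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{sprinkle} with $\alpha=q$ and $\beta=p$, taking $Y$ and $Y'$ to be
the complements of $x+Q_r$ and $x+Q_{r-2s}$. Let $(u,v)$ be an edge in the sum.
If $|u-x|\le s$, then $|v-x|\le2s$, so $\prob_p(v\lr Y)\le\theta(p,r-2s)$.
Otherwise we still have $|v-x|\le r-2s+L\le r-s$, so
$\prob_p(v\lr Y)\le\theta(p,s)$. Finally, $\tau_q\le\tau_p$ and each $u$ has at
most $D$ neighbors.
\end{proof}

The next lemma integrates an inequality of O'Donnell and Servedio \cite{OS}; see
also \cite{DM,Hu,EGPS}. We include the proof.

\begin{lemma}\label{entropy}
There is a constant $C_2$ such that for all $\eps>0$ and $r>0$,
\[
\theta(p_c,r)\le2\theta(p_c-\eps,r)+C_2\eps.
\]
\end{lemma}

\begin{proof}
Taking $C_2\ge2/p_c$, we may assume that $\eps\le p_c/2$. Fix $x$, let
$\mathcal A$ be the event that $x$ is connected to the complement of $x+Q_r$, and
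let $f(p)=\prob_p(\mathcal A)$. Reveal one at a time, by a fixed rule, the edges
with an endpoint that lies in $x+Q_r$ and is already known to be connected to
$x$. Stop when there are none left. The outcome determines whether $\mathcal A$
occurs, and the number $T$ of revealed edges is bounded and is at most
$D|\C(x)|$.

An outcome with $i$ open and $j$ closed edges has probability $p^i(1-p)^j$. The
logarithmic derivative of this expression is $W/(p(1-p))$, where
$W=i(1-p)-jp$. Now $W$ is the value at time $T$ of a martingale whose increments
have conditional variance $p(1-p)$, so $\E_pW^2=p(1-p)\E_pT$. By Cauchy--Schwarz,
\[
f'(p)=\frac{\E_p[W\mathbf 1_{\mathcal A}]}{p(1-p)}
\le\sqrt{\frac{f(p)\,D\chi(p)}{p(1-p)}}.
\]
Theorem \ref{tight}(i) therefore gives $(\sqrt f\,)'\le C(p_c-p)^{-1/2}$ on
$[p_c/2,p_c)$. Integrating, $\sqrt{f(p_c)}\le\sqrt{f(p_c-\eps)}+C\sqrt\eps$.
Square this and maximize over $x$.
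\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the upper bound remains. Put $\eta=1/(8C_0C_1)$. Choose $a\ge1$, and then
$\kappa\in(0,\frac12)$, so that
\[
(1+\eta)^{-a}\le\tfrac18,\qquad(1-2\kappa)^{-2a-2}\le2.
\]
By Theorem \ref{tight}(ii) we can choose $\lambda>0$ such that, whenever
$0<\eps\le p_c$ and $\eps r^2\ge\lambda$,
\begin{equation}\label{lambda}
C_0\eta\,\eps\,\chi(p_c-\eps,\kappa r)\le\tfrac14\kappa^{2a+2}
\qquad\text{and}\qquad\kappa r\ge L.
\end{equation}
All four numbers depend only on the lattice. Fix $N\ge1$ and let
\[
M=\sup\big\{\eps^ar^{2a+2}\,\theta(p_c-\eps,r):\ \eps>0,\ 0<r\le N\big\}.
\]
Only $\eps<p_c$ contributes, so $M$ is finite. Lemma \ref{entropy}, applied with
$\eps=4\lambda/r^2$, gives
\begin{equation}\label{critical}
r^2\theta(p_c,r)\le2M(4\lambda)^{-a}+4C_2\lambda\qquad\text{for all }0<r\le N.
\end{equation}
We now bound $M$ independently of $N$. Let $0<\eps<p_c$ and $0<r\le N$, and put
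$p=p_c-\eps$.

\medskip\noindent{\bf The case $\eps r^2<\lambda$.}
Since $\theta(p,r)\le\theta(p_c,r)$ and $a\ge1$, \eqref{critical} gives
\[
\eps^ar^{2a+2}\theta(p,r)\le\lambda^ar^2\theta(p_c,r)
\le\tfrac12M+4C_2\lambda^{a+1}.
\]

\medskip\noindent{\bf The case $\eps r^2\ge\lambda$.}
Apply Lemma \ref{recursion} with $s=\kappa r$ and $q=\max\{p-\eta\eps,0\}$, and
note that $\theta(q,\cdot)=\theta(p_c-(1+\eta)\eps,\cdot)$. We bound the three arm
probabilities on the right using the definition of $M$, and the two
susceptibilities using Theorem \ref{tight}(i) and \eqref{lambda}. This gives
\[
\eps^ar^{2a+2}\theta(p,r)\le
M\Big[\frac{(1+\eta)^{-a}+C_0C_1\eta}{(1-2\kappa)^{2a+2}}+\frac14\Big]
\le\tfrac34M.
\]

\medskip
The two cases show that $M\le\frac34M+4C_2\lambda^{a+1}$, so
$M\le16C_2\lambda^{a+1}$. Since $N$ was arbitrary, \eqref{critical} yields
$\theta(p_c,r)\le Cr^{-2}$ for all $r>0$. Finally, every vertex of $\partial Q_r$
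has norm greater than $r-L$. Hence for $r\ge2L$,
\[
\prob_{p_c}(0\lr\partial Q_r)\le\theta(p_c,r-L)\le Cr^{-2},
\]
and smaller $r$ are covered by enlarging $C$.
\end{proof}

\section{{\bf A reverse sprinkling inequality}}\label{sec:reverse}

The following lemma is a converse to Lemma \ref{sprinkle} for the two-point
function. The two connections on its left side are separated by a fixed vector
$k$, which makes their interaction small.

\begin{lemma}\label{reverse}
For every $\delta>0$ there exist $K\ge1$ and $k\in Q_K$ with the following
property. Let $0<\eps\le p_c/2$, let $\alpha\le\beta\le p_c$, and let
$A,B,U\subset\Z^d$ be finite. Suppose that $\alpha_e=p_c-\eps$ and $\beta_e=p_c$
for every edge $e$ with both endpoints in $U+Q_K$. Then
\begin{multline*}
\sum_{u\in U}\tau_\alpha(A,u)\,\tau_\beta(u+k,B)\\
\le\frac K\eps\,\tau_\beta(A,B)
+\delta\sup_{s,t\in\Z^d}\sum_{u\in U}\tau_\alpha(A,u+s)\,\tau_\beta(u+t,B).
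\end{multline*}
\end{lemma}

\begin{proof}
Fix $x\in A$ and $y\in B$. For any two vertices $u,v$ consider the event
\[
\EE(u,v)=\{x\lr_\alpha u,\ \ v\lr_\beta y,\ \ x\nlr_\beta y\}.
\]
We bound its probability from above in two steps, and from below in a third.

\medskip\noindent{\bf Step 1: neighbors.}
We claim that
\begin{equation}\label{step1}
\sum_{(u,v)}(\beta_{uv}-\alpha_{uv})\,\prob(\EE(u,v))\le\tau_\beta(x,y).
\end{equation}
Let $e=uv$ be an edge. On $\EE(u,v)$ both copies of $e$ are closed. Let
$\EE'(u,v)$ consist of the configurations obtained from those in $\EE(u,v)$ by
opening the new copy of $e$. Then $\EE'(u,v)\subset\{x\lr_\beta y\}$ and
\[
\prob(\EE'(u,v))=\frac{\sigma_e}{1-\sigma_e}\,\prob(\EE(u,v))
\ge(\beta_e-\alpha_e)\,\prob(\EE(u,v)).
\]
So it suffices to show that the events $\EE'(u,v)$ are disjoint.

In a configuration of $\EE'(u,v)$, the $\alpha$-cluster $S$ of $x$ contains $u$
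but neither $v$ nor $y$, and every $\beta$-open path from $x$ to $y$ uses $e$. Take
any such path, and let $(u',v')$ be the step at which it leaves $S$ for the last
time. Replace the part up to $u'$ by an $\alpha$-open path. The resulting path
must still use $e$. It cannot do so before reaching $u'$, since $v\notin S$, or
after reaching $v'$, since $u\in S$. Hence $(u,v)=(u',v')$. Thus the
configuration determines $(u,v)$, and \eqref{step1} follows.

\medskip\noindent{\bf Step 2: vertices at distance $|k|$.}
Let $k\ne0$, to be chosen in Step 3. The lattice is connected and periodic, so
there is $\ell=\ell(k)$ such that each $u$ is joined to $u+k$ by a simple path
$\pi_u$ with at most $\ell$ edges. Put $K=|Q_{\ell L}|\,(2/p_c)^\ell$. Then $k\in
Q_K$ and $\pi_u\subset u+Q_{\ell L}\subset u+Q_K$.

Let $u\in U$ and write $\pi_u=(u_0,\dots,u_j)$. For a configuration $\omega$, let
$\omega^i$ be obtained by opening the old copies of the first $i$ edges of
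$\pi_u$. If $\omega\in\EE(u,u+k)$, then $x\nlr_\beta y$ in $\omega^0$ and
$x\lr_\beta y$ in $\omega^j$. Take the first $i$ for which $x\lr_\beta y$ in
$\omega^i$. In $\omega^{i-1}$ we have $x\lr_\alpha u_{i-1}$, and the edge
$u_{i-1}u_i$ joins the distinct $\beta$-clusters of $x$ and $y$. Therefore
$\omega^{i-1}\in\EE(u_{i-1},u_i)$.

The event $\{\omega^{i-1}\in\EE(u_{i-1},u_i)\}$ is independent of the old copies
of the first $i-1$ edges. With probability at least $(p_c/2)^\ell$ these are all
open, and then $\omega^{i-1}=\omega$. Hence
\[
\prob(\EE(u,u+k))\le(2/p_c)^\ell\sum_{i=1}^j\prob(\EE(u_{i-1},u_i)).
\]
A directed edge lies on $\pi_u$ for at most $|Q_{\ell L}|$ vertices $u$, and
$\beta_e-\alpha_e=\eps$ along $\pi_u$ for each $u\in U$. So \eqref{step1} gives
\begin{equation}\label{step2}
\sum_{u\in U}\prob(\EE(u,u+k))\le\frac K\eps\,\tau_\beta(x,y).
\end{equation}

\medskip\noindent{\bf Step 3: the triangle.}
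Let $v=u+k$. For any fixed set $H$, the BK inequality shows that a $\beta$-open
path from $v$ to $y$ avoiding $H$ exists with probability at least
\[
\tau_\beta(v,y)-\sum_{w\in H}\tau_\beta(v,w)\tau_\beta(w,y).
\]
Now let $H$ be the $\beta$-cluster of $x$, and reveal both copies of every edge
that touches it. This determines whether $x\lr_\alpha u$, and leaves the law of
the other edges unchanged. If $x\lr_\alpha u$, and a $\beta$-open path from $v$ to
$y$ avoids $H$, then $\EE(u,v)$ occurs. Hence
\[
\prob(\EE(u,v))\ge\tau_\alpha(x,u)\tau_\beta(v,y)
-\sum_w\prob(x\lr_\alpha u,\ x\lr_\beta w)\,\tau_\beta(v,w)\tau_\beta(w,y).
\]
Insert \eqref{tree}, and write $z=u+s$ and $w=u+t$. Since
$\tau_\alpha\le\tau_\beta\le\tau$, the subtracted sum is at most
\[
C\sum_{s,t}G(s)G(t-s)G(k-t)\,\tau_\alpha(x,u+s)\,\tau_\beta(u+t,y).
\]
The weights $CG(s)G(t-s)G(k-t)$ add up to $C(G*G*G)(k)$. By \eqref{triangle} we
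may choose $k$, depending only on $\delta$, so that this is at most $\delta$.
Summing over $u\in U$, $x\in A$ and $y\in B$ and comparing with \eqref{step2}
proves the lemma.
\end{proof}

\section{{\bf Proof of Theorem \ref{tight}}}\label{sec:tight}

By monotonicity we may replace $\eps$ by $\eps/2$ at the cost of a factor $2$ in
the constants. So assume that $\eps\le p_c/2$, and put $q=p_c-\eps$. We apply Lemma
\ref{reverse} three times, each time with a large cube $Q_R$ as the remote
target. The constants $c$ and $C$ never depend on $\delta$ or $K$.

\begin{proof}[Proof of part (i)]
Fix $x$ and a finite set $V$, and let $S=\sup_s\tau_q(x,V+s)$, which is at most
$|V|$. Apply Lemma \ref{reverse} with
\[
\alpha=q,\qquad\beta=p_c,\qquad A=\{x\},\qquad B=Q_R,
\]
where $U$ is a translate of $V$ and $R\ge1$ is so large that $U+k\subset Q_R$. By
\eqref{ball},
\[
cR^2\,\tau_q(x,U)\le CR^2K/\eps+C\delta R^2S.
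\]
Dividing by $cR^2$ and taking the supremum over translates, we get $S\le
CK/\eps+C\delta S$. Fix $\delta$ so that $C\delta\le\frac12$, which also fixes $K$.
Then $\tau_q(x,V)\le S\le C_1/\eps$ for every $x$ and every finite $V$.
\end{proof}

For part (ii) we switch off the sprinkling inside a cube. Given $n\ge1$, let
$\gamma_e=q$ for edges with both endpoints in $Q_n$, and $\gamma_e=p_c$ for all
other edges. For $R\ge1$ define
\[
h(z)=R^{-2}\,\tau_\gamma(z,Q_R).
\]
By \eqref{ball}, $h\le C$ everywhere. The next two lemmas say that $h$ is small
somewhere in $Q_n$ when $\eps n^2$ is large, and that it is bounded below far
from $Q_n$. Both are uniform in $\eps$ and $R$.

\begin{lemma}\label{near}
For every $\rho>0$ there is $\mu_0$ such that if $\eps n^2\ge\mu_0$, then for
every $x\in\Z^d$ some $u\in(x+\Gamma)\cap Q_{n/2}$ satisfies $h(u)\le\rho$.
\end{lemma}

\begin{lemma}\label{far}
There is a constant $c>0$ with the following property. For every $\mu\ge1$ there
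is $m\ge2$ such that if $\eps n^2=\mu$, then $h(z)\ge c$ for all $z\in Q_R$ with
$|z|\ge mn$.
\end{lemma}

We first finish the proof of the theorem.

\begin{proof}[Proof of part (ii)]
Given $\delta>0$, take $K$ and $k$ from Lemma \ref{reverse}. Take $\mu_0$ from
Lemma \ref{near} with $\rho=\delta/K$, put $\mu=\max\{\mu_0,K^2\}$, and take $m$ from
Lemma \ref{far}. These numbers depend only on $\delta$. Let $n=\sqrt{\mu/\eps}$, so
that $n\ge K$.

Fix $x$ and $R\ge2n$. By Lemma \ref{near} there is $u\in(x+\Gamma)\cap Q_{n/2}$
with $h(u)\le\delta/K$. Apply Lemma \ref{reverse} with
\[
\alpha=q,\quad\beta=\gamma,\quad A=\{u\},\quad B=Q_R,\quad
U=\{z:2mn\le|z|\le R/2\}.
\]
This is allowed because $U+Q_K$ is disjoint from $Q_n$. Lemma \ref{far} gives
$h\ge c$ on $U+k$. Dividing by $R^2$ and using part (i), we obtain
\[
c\,\tau_q(u,U)\le\frac K\eps\,h(u)+C\delta\,\chi(q)\le\frac{C\delta}\eps.
\]
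The set $U$ contains every $z$ with $3mn<|z-u|\le R/2-n$. Translating by
$x-u\in\Gamma$ gives
\[
\sum_{z:\ 3mn<|z-x|\le R/2-n}\tau_q(x,z)\le\frac{C\delta}\eps.
\]
Let $R\to\infty$. We conclude that $\chi(q,r)\le C\delta/\eps$ for $r\ge3mn$, that
is, whenever $\eps r^2\ge9m^2\mu$. Since $\delta$ was arbitrary, this proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{near}]
Let $\delta>0$, to be chosen shortly, and take $K$ and $k$ from Lemma
\ref{reverse}. Put $U=(x+\Gamma)\cap Q_{n/2}$. Since $n^2\ge\mu_0$, by taking $\mu_0$
large we ensure that $n\ge2K$ and $|U|\ge cn^d$. Then $U+Q_K\subset Q_n$, and we may
apply Lemma \ref{reverse} with
\[
\alpha=\gamma,\qquad\beta=p_c,\qquad A=Q_R,\qquad B=\{0\}.
\]
After division by $R^2$ it reads
\[
\sum_{u\in U}h(u)\,\tau(u+k,0)\le\frac K\eps\cdot\frac{\tau(Q_R,0)}{R^2}
+\delta\sup_{s,t}\sum_{u\in U}h(u+s)\,\tau(u+t,0).
\]
For $u\in U$ we have $\tau(u+k,0)\ge cn^{2-d}$, so the left side is at least
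$cn^2\min_Uh$. By \eqref{ball}, the right side is at most $CK/\eps+C\delta n^2$.
Therefore
\[
\min_Uh\le\frac{CK}{\eps n^2}+C\delta.
\]
Choose $\delta$ so that the second term is at most $\rho/2$, and then $\mu_0$ so
that the first is too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{far}]
Apply Lemma \ref{sprinkle} with $\alpha=\gamma$, $\beta=p_c$ and $Y=Y'=\{y\}$,
starting from $z$, and sum over $y\in Q_R$. Only edges inside $Q_n$ contribute,
and these are at distance at least $mn/2$ from $z$. By \eqref{ball},
\[
\tau(z,Q_R)-\tau_\gamma(z,Q_R)\le C\eps\,\tau(z,Q_n)\,R^2
\le C\eps n^d(mn)^{2-d}R^2=C\mu m^{2-d}R^2.
\]
Since $z\in Q_R$, we also have $\tau(z,Q_R)\ge cR^2$. Choosing $m$ so that $C\mu
m^{2-d}\le c/2$ gives $h(z)\ge c/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Aizenman M. (1997), On the number of incipient spanning clusters.
{\em Nuclear Phys. B} {\bf 485}, 551--582.

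\bibitem{AN} Aizenman M. and Newman C. M. (1984), Tree graph inequalities and
critical behavior in percolation models. {\em J. Statist. Phys.} {\bf 36},
107--143.

\bibitem{ASS} Asselah A., Schapira B. and Sousi P. (2025), Capacity in high
dimensional critical percolation. arXiv:2509.21253.

\bibitem{BA} Barsky D. J. and Aizenman M. (1991), Percolation critical exponents
under the triangle condition. {\em Ann. Probab.} {\bf 19}, 1520--1536.

\bibitem{BK} van den Berg J. and Kesten H. (1985), Inequalities with
applications to percolation and reliability. {\em J. Appl. Probab.} {\bf 22},
556--569.

\bibitem{BH} Blanc-Renaudie A. and Hutchcroft T. (2026), Super-Brownian limits
and the $k$-point function for high-dimensional percolation. arXiv:2607.22387.

\bibitem{CCFK} Cabezas M., Croydon D., Fribergh A. and Kawamoto N. (2026), Range
convergence and sharp one-arm asymptotics for the critical percolation cluster
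in high dimensions. arXiv:2607.24561.

\bibitem{DM} Dewan V. and Muirhead S. (2021), Upper bounds on the one-arm
exponent for dependent percolation models. arXiv:2102.12123.

\bibitem{DP} Duminil-Copin H. and Panis R. (2024), An alternative approach for
the mean-field behaviour of spread-out Bernoulli percolation in dimensions
$d>6$. arXiv:2410.03647.

\bibitem{EGPS} van Engelenburg D., Garban C., Panis R. and Severo F. (2025),
One-arm exponents of high-dimensional percolation revisited. arXiv:2510.21595.

\bibitem{FH} Fitzner R. and van der Hofstad R. (2017), Mean-field behavior for
nearest-neighbor percolation in $d>10$. {\em Electron. J. Probab.} {\bf 22},
no.~43.

\bibitem{G} Grimmett G. (1999), {\em Percolation}. Second edition, Springer,
Berlin.

\bibitem{Ha} Hara T. (2008), Decay of correlations in nearest-neighbor
self-avoiding walk, percolation, lattice trees and animals. {\em Ann. Probab.}
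{\bf 36}, 530--593.

\bibitem{HHS} Hara T., van der Hofstad R. and Slade G. (2003), Critical
two-point functions and the lace expansion for spread-out high-dimensional
percolation and related models. {\em Ann. Probab.} {\bf 31}, 349--408.

\bibitem{Hu} Hutchcroft T. (2021), On the derivation of mean-field percolation
critical exponents from the triangle condition. arXiv:2106.06400.

\bibitem{HMS} Hutchcroft T., Michta E. and Slade G. (2023), High-dimensional
near-critical percolation and the torus plateau. {\em Ann. Probab.} {\bf 51},
580--625.

\bibitem{KN} Kozma G. and Nachmias A. (2011), Arm exponents in high dimensional
percolation. {\em J. Amer. Math. Soc.} {\bf 24}, 375--409.

\bibitem{OS} O'Donnell R. and Servedio R. A. (2007), Learning monotone decision
trees in polynomial time. {\em SIAM J. Comput.} {\bf 37}, 827--844.

\bibitem{PS} Panis R. and Schapira B. (2026), On reversing the Simon--Lieb
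inequality in high-dimensional percolation. arXiv:2605.30299.

\bibitem{S} Sakai A. (2004), Mean-field behavior for the survival probability
and the percolation point-to-surface connectivity. {\em J. Statist. Phys.}
{\bf 117}, 111--130. Erratum: {\bf 119} (2005), 447--448.

\end{thebibliography}
\end{document}
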